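# Which collections of singularities occur on a compact caustic?

Claude

*Autonomous unpublished manuscript*

**Abstract.** For $n=3,4,5$ we give necessary and sufficient conditions for a collection of integers to be the Euler characteristics of the multisingularity strata of a generic Lagrangian map of a closed manifold into $\mathbb R^n$, or into any prescribed closed $n$-manifold. In particular we determine which numbers of isolated singular points can coexist on a compact caustic. The answer is not given by linear equations and parities alone: in dimension five it involves a congruence modulo 3 for signed counts. For example, no compact generic caustic in $\mathbb R^5$ has exactly one $E_6$ point. For maps with simple singularities we solve the same problem within each cobordism class in every dimension $n\ge3$, and deduce that Sedykh's linear relations are complete.

## 1. Introduction

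A *Lagrangian map* $f:L\to V$ is a Lagrangian immersion $L\to T^*V$ followed by the projection. Its set of critical values is its *caustic*. The source $L$ is closed, and need not be connected or orientable. By Arnold's classification [AGV], a generic Lagrangian map in dimension $n\le5$ has only germs of types
$$A_1,\ A_2,\ A_3^\pm,\ A_4,\ D_4^\pm,\ A_5^\pm,\ D_5^\pm,\ A_6,\ D_6^\pm,\ E_6^\pm .$$
For $n\ge 6$ moduli appear. The coexistence problem asks which collections of these singularities, and of their intersections, occur on a compact caustic.

### Known results

- For $n=3$, the numbers of $A_4$ points and of $D_4$ points are even (Thom, Arnold).
- Vassiliev [V] proved that the number of $D_5$ points is even for $n=4$. For $n=5$ he proved that the number of $D_6$ points and the total number of $A_6$ and $E_6$ points are even.
- Sedykh computed the local adjacency indices [S15, S23]. He derived linear relations among the Euler characteristics of the strata for $n\le4$ [S15] and for $n=5$ [S]. For $n=5$ he deduced eight congruences modulo 2 among the numbers of isolated points. He remarked, without proof, that his system of linear relations is apparently complete over $\mathbb R$.

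All of these are necessary conditions. We find all the remaining conditions and prove sufficiency.

### Notation

Let $R$ be the polynomial ring over $\mathbb Z$ whose variables are the real simple ($ADE$) types. Put $a=A_1$. The *type* of a point $y\in V$ is the product of the types of its preimages.

A monomial $X$ whose factors have Milnor numbers $\mu_i$ has *codimension* $\sum(\mu_i-1)$ and *weight* $\sum\mu_i$. Let $R^p_{\le m}$ be the span of the monomials of codimension $\le m$ and weight $\equiv p \pmod 2$, where $p\in\{0,1\}$. Let $\varepsilon:R\to\mathbb Z$ be the sum of the coefficients.

The points of type $X$ form a stratum $X_f\subset V$. The *Euler vector* of $f$ is
$$e(f)=\sum_X\chi_c(X_f)\,X ,$$
where $\chi_c$ is the Euler characteristic with compact supports. For connected $V$ it lies in $R^p_{\le n}$, where the *parity* $p$ is the degree of $f$ modulo 2. Its coefficients in codimension $n$ count the *isolated points*.

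Let $J(X)$ be $(-1)^{\operatorname{codim}X}$ times the Euler vector of the local model of $X$ (see §2). This defines a ring endomorphism of $R$ with $\varepsilon J=\varepsilon$. For example, $J(a)=a$ and $J(A_2)=1+a^2-A_2$. It is tabulated through codimension 5 in [S, Table 6]. Sedykh's linear relations amount to $Je=(-1)^ne$.

For $e=\sum e_XX$ and a monomial $Y$ not containing $a$, put
$$e[Y]=\sum_k e_{Ya^k}\,a^k,\qquad \langle Y\rangle=\sum_k e_{Ya^k}.$$
Inside these brackets, $A_3^2$ stands for the sum over $(A_3^+)^2$, $A_3^+A_3^-$ and $(A_3^-)^2$. Let $\psi:R\to\mathbb Z$ be the linear function that counts the factors $A_3^\pm$ in a monomial.

A *signing* of $e$ is an integer combination $z$ of the monomials $X=Ya^k$, with
$$Y=A_4\ \ (n=3),\qquad Y\in\{A_5^\pm,A_2A_4\}\ \ (n=4),\qquad Y\in\{A_6,E_6^\pm,A_2A_5^\pm\}\ \ (n=5),$$
such that $|z_X|\le e_X$ and $z_X\equiv e_X\pmod 2$ for all these $X$. A given $e$ has finitely many signings.

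### New results

**Theorem 1.** *Let $V$ be a closed connected manifold of dimension $n\in\{3,4,5\}$. An element $e\in R^p_{\le n}$ is the Euler vector of a generic Lagrangian map into $V$ if and only if the following conditions hold.*

1. *The coefficients of $e$ in codimension $n$ are nonnegative.*
2. *$Je=(-1)^ne$ and $\varepsilon(e)=\chi(V)$.*
3. *If $n=4$, then $\langle A_5^+\rangle\equiv\langle A_5^-\rangle\equiv\langle A_3^2\rangle$ and $\psi(e)\equiv0\pmod 2$.*
4. *If $V$ is orientable and $n\ge4$, then $e$ has a signing $z$ such that, for $n=4$,*
$$2a\,(z[A_5^+]+z[A_5^-])=(1-a^2)\,z[A_2A_4], \tag{1}$$
*and, for $n=5$,*
$$a\,(z[A_6]+z[E_6^+]+z[E_6^-])=(1-a^2)\,z[A_2A_5^+]=-(1-a^2)\,z[A_2A_5^-], \tag{2}$$
$$z[E_6^+](1)\equiv z[E_6^-](1)\pmod 3 . \tag{3}$$

*The element $e$ occurs for a map into $\mathbb R^n$ if and only if $p=0$ and $e+1$ satisfies these conditions for $V=S^n$.*

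**Corollary 2.** *Five nonnegative integers occur as $\langle A_6\rangle,\langle E_6^\pm\rangle,\langle D_6^\pm\rangle$ for a compact generic caustic in $\mathbb R^5$ if and only if*

- *$\langle D_6^+\rangle+\langle D_6^-\rangle$ and $\langle A_6\rangle+\langle E_6^+\rangle+\langle E_6^-\rangle$ are even, and*
- *the triple $\langle A_6\rangle,\langle E_6^+\rangle,\langle E_6^-\rangle$ does not contain both a $0$ and a $1$.*

*The same holds in every closed connected orientable 5-manifold. In a nonorientable one, the first condition alone is necessary and sufficient.*

**Corollary 3.** *For $n=5$, the parities of the 24 numbers $\langle Y\rangle$ with $\operatorname{codim}Y=5$ satisfy Sedykh's eight congruences and two more:*
$$\langle A_2A_5^+\rangle\equiv\langle A_2A_5^-\rangle\equiv\langle A_2A_3^2\rangle\pmod 2. \tag{4}$$
*Every parity vector satisfying these ten congruences occurs.*

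Theorem 8 below holds in all dimensions $n\ge3$. It describes the Euler vectors within any cobordism class of maps with simple singularities. It implies the completeness statement suggested in [S], in every such dimension (Corollary 9).

We do not treat non-simple singularities in dimensions $n\ge6$, or the requirement that $L$ be embedded in $T^*V$.

### Results used

Besides Arnold's classification and the table of $J$, we use three published results.

**(A)** The cobordism groups of closed unoriented Legendrian immersions in $J^1\mathbb R^k$ vanish for $1\le k\le4$. Indeed, the cobordism ring is $\mathbb F_2[x_5,x_9,x_{11},\dots]$ (Audin [Au], using Eliashberg [E]).

**(B)** If $TL\otimes\mathbb C$ is trivial, then $L^n$ has a Lagrangian immersion into $T^*\mathbb R^n$ (Gromov, Lees [L]).

**(C)** For a generic Lagrangian map $L\to\mathbb R^5$, the number of $E_6$ points is congruent modulo 2 to $w_2w_3[L]$ [V, K]. This is the real form of the complex Thom polynomial $9\widetilde Q_{32}+6\widetilde Q_{41}$; see [MPW].

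The chain complexes below are multisingularity versions of Vassiliev's complexes [V]. Assembling maps from local models follows an idea of Rimányi and Szűcs [RS].

## 2. Models, boundaries and signs

### 2.1. ADE maps

Let $\varphi(x)$ be a simple function in quasihomogeneous normal form. Let $\varphi_1,\dots,\varphi_{\mu-1}$ be a monomial basis of $\mathfrak m/(\partial\varphi)$, and put $F=\varphi+\sum q_i\varphi_i$. The *model* of this type is the projection $\{F_x=0\}\to\mathbb R^{\mu-1}$.

The model of a monomial $X$ of codimension $c$ is the disjoint union of the models of its factors, pulled back to the product $\mathbb R^c$ of their bases. Its strata are invariant under weighted dilations, so they are transversal to round spheres. We write $B_X$ for a small closed round ball about $0$ carrying this model.

An *ADE map* is a proper Lagrangian map which, near each fibre, is equivalent to the pullback of a model by a submersion $(V,y)\to(\mathbb R^c,0)$. An equivalence may add to each branch separately the differential of a function on the base. If the target has a boundary, the submersion must also be a submersion on the boundary. Two ADE maps into $V$ are *cobordant* if they are the ends of an ADE map into $V\times[0,1]$.

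The following facts are standard [AGV].

- A family of functions with simple critical points, which is versal simultaneously at all critical points of each member, gives an ADE map if the map is proper.
- In dimensions $\le5$ the ADE maps are the generic maps. A map that is already ADE along the boundary can be made ADE by a small perturbation in the interior.

It follows from the definition that the pullback of an ADE map by a map transversal to the strata is ADE, with the same types.

ADE maps can be glued along equivalences. To see this, cover the target by open sets $O_\alpha$ over which the glued map $f$ has Legendrian lifts $(f,p_\alpha,S_\alpha)$ to $J^1V$. This is possible because $f$ is proper with finite fibres. Locally on $L$, two such lifts differ by the 1-jet of a function on $V$. Given a partition of unity $\rho_\alpha$ on $V$, put
$$S=\sum\rho_\alpha S_\alpha,\qquad p=\sum(\rho_\alpha p_\alpha+S_\alpha\,d\rho_\alpha).$$
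Locally $(f,p,S)$ again differs from each lift by the 1-jet of a function on $V$. It is therefore a global Legendrian immersion with the required germs.

### 2.2. The boundary formula

For the dimension $n$ under consideration, put
$$N=1+(-1)^nJ .$$
If the target of $F$ has a boundary, $e(F)$ includes the boundary points.

**Lemma 4.** *If $F$ is an ADE map over a compact $m$-manifold $W$, then*
$$(-1)^mJe(F)=e(F)-e(\partial F).$$

*Proof.* This is the usual duality for constructible functions. The strata are locally semialgebraic and the stratification is smoothly trivial along them. It is therefore a Whitney stratification, and $W$ has a compatible triangulation [G].

For an open simplex $\sigma$, let $\lambda_\sigma(y)=\chi_c(\sigma\cap U_y)$, where $U_y$ is a small open conical neighbourhood of $y$. This function equals $(-1)^{\dim\sigma}$ on $\bar\sigma$ and vanishes elsewhere. So its integral with respect to $\chi_c$ is $\chi_c(\sigma)$.

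Sum $\lambda_\sigma\cdot(\text{type of }\sigma)$ over all interior simplices. At a point of type $X$, whether interior or on the boundary, the sum is $(-1)^mJ(X)$. Integrating gives the formula. ∎

Thus $Je(f)=(-1)^ne(f)$ over a closed $n$-manifold, and $e(\partial F)=N(e(F))$ when $m=n+1$.

Since $e(B_X)=X$, applying the first identity to $\partial B_X$ gives $J^2=1$. Hence $N^2=2N$. Also $N(e(f))=2e(f)$, so an ADE map $F$ with boundary $f\sqcup f'$ satisfies
$$e(f')=e(f)+N\big(e(F)-e(f)\big). \tag{5}$$

For $c=\operatorname{codim}X\le n+1$, define the *link*
$$\operatorname{Lk}(X)=\partial(B_X\times D^{n+1-c}).$$
It is an ADE map over $S^n$ with Euler vector $N(X)$. For $c=n$ it has exactly two isolated points, both of type $X$. For $c=n+1$ we have $N(X)\in R^p_{\le n}$, and so
$$2N(X)=N(N(X))\in N(R^p_{\le n}). \tag{6}$$

### 2.3. Signs

A type is *coorientable* if every self-equivalence of its model preserves the orientation of $\mathbb R^c$ at $0$. Fix an orientation of $\mathbb R^c$ for each coorientable type, independently of the factors $a$.

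If $V$ is oriented, each isolated point of coorientable type now has a sign. Let $z(f)$ be the sum of the types of these points, taken with their signs. For coorientable $X$, define $\partial X=z(\partial B_X)$.

For an ADE map $F$ over a compact oriented manifold,
$$z(\partial F)=\partial z(F). \tag{7}$$
Indeed, the one-dimensional strata of coorientable types are oriented, so their ends cancel in pairs. At a non-coorientable isolated point the signed ends sum to zero, because of an orientation-reversing symmetry. In particular, $\partial z(f)=0$ for a closed target, and $\partial^2=0$.

Let $\iota$ denote the operation $F\mapsto-F$ on generating families.

**Lemma 5.** *Up to powers of $a$, the coorientable types of codimension $\le5$ are*
$$1,\ A_2,\ A_4,\ A_5^\pm,\ A_2A_4,\ A_6,\ E_6^\pm,\ A_2A_5^\pm.$$
*The types $A_2A_6$ and $A_2E_6^\pm$ are coorientable too. The orientations can be chosen so that*
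$$\partial A_2=a^2-1,\quad \partial A_4=0,\quad \partial A_5^\pm=2aA_4,\quad \partial A_6=\partial E_6^\pm=a(A_5^+-A_5^-),$$
$$\partial(A_2Y)=(a^2-1)Y-A_2\,\partial Y\qquad(Y=A_4,A_5^\pm,A_6,E_6^\pm).$$
*With these choices, $\iota$ exchanges $E_6^+$ and $E_6^-$ points and preserves their signs.*

*Proof.* The following symmetries reverse the orientation of the base: $t\mapsto -t$ for $A_3$; $x\mapsto-x$ for $D_\mu=x^2y\pm y^{\mu-1}$; and the exchange of two factors $A_2$. This excludes all types not listed.

For a single factor, the tangent space of the base is $\mathfrak m/(\partial\varphi)$, and a self-equivalence acts on it through a symmetry of $\varphi$.

- For $A_\mu$ the symmetry is $t\mapsto\gamma t+\cdots$ with $\gamma^{\mu+1}=1$. The determinant is $\gamma^{\mu(\mu-1)/2}$, which equals $1$ for $\mu=2,4,5,6$.
- For $x^3\pm y^4$ the linear part is $(x,y)\mapsto(x,\gamma y+\gamma'x)$. On the basis $x,y,y^2,xy,xy^2$ the determinant is $\gamma^6>0$.

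This proves the assertions on coorientability.

The formulas for $\partial A_2$ and $\partial A_4$ are immediate. The formula for $\partial(A_2Y)$ is the boundary formula for a product of balls. The model of $A_5^\pm$ has two rays of type $aA_4$. They are exchanged by the orientation-preserving symmetry $t\mapsto-t$, so they have equal signs.

By the table of $J$, each of $A_6,E_6^\pm$ has one ray of type $aA_5^+$, one of type $aA_5^-$, and some rays of type $A_2A_4$. Its boundary is therefore $a(\sigma_+A_5^++\sigma_-A_5^-)+mA_2A_4$, with $\sigma_\pm\in\{1,-1\}$. The identity $\partial^2=0$ reads
$$2a^2(\sigma_++\sigma_-)+m(a^2-1)=0.$$
So $m=0$ and $\sigma_-=-\sigma_+$. Choose the orientation for which $\sigma_+=1$.

For $A_6$, the substitution $F(t)\mapsto-F(-t)$ changes the signs of two parameters. Hence $\iota A_6=A_6$. Since $\iota$ commutes with $\partial$, we get $\partial\iota E_6^+=\iota\partial A_6=\partial E_6^-\neq0$. Thus $\iota E_6^+=+E_6^-$. ∎

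By Lemma 5, equations (1) and (2) say exactly that $\partial z=0$.

## 3. Surgery in all dimensions

**Lemma 6.** *Let $f$ be an ADE map over a closed $n$-manifold $V$, of parity $p$ on every component. Let $W$ be obtained from $V\times[0,1]$ by attaching a handle along a sphere $S^k$ transversal to the strata, where $0\le k\le4$. Then $f$ extends to an ADE map over $W$. The map $f'$ on the new boundary satisfies*
$$e(f')-e(f)\in N(R^p_{\le k+1}).$$
*If $k+1<n$, then $f'$ has the same isolated points as $f$.*

*Proof.* First suppose that $f|_{S^k}$ extends to an ADE map over $D^{k+1}$. Choose a tube $S^k\times D^{n-k}$ so thin that every sphere $S^k\times\{v\}$ is transversal to the strata. Take a homotopy $(s,v)\mapsto(s,\rho_t(|v|)v)$, supported in the tube, from the identity to a map that collapses a smaller tube onto $S^k$. Every map in this homotopy is transversal to the strata.

Pulling back by the homotopy gives an ADE map over $V\times[0,1]$. On the smaller tube at the upper end it is pulled back from $S^k$. Over the handle $D^{k+1}\times D^{n-k}$, use the pullback from $D^{k+1}$. All types in the tube and the handle have codimension $\le k+1$, so (5) gives the assertions.

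It remains to extend over $D^{k+1}$. For $k=0$ the two numbers of sheets have equal parity, and we join them by a monotone sequence of folds. In particular, connected sums are now available.

Let $1\le k\le4$, and let $g$ be an ADE map of even parity over $S^k$. Its connected sum with the empty map is cobordant to $g$ and has an empty fibre. It therefore lifts to a closed Legendrian immersion in $J^1\mathbb R^k$. By (A) this immersion bounds. The cobordism has dimension $\le5$, so it can be made ADE. This gives the extension.

If $g$ has odd parity, extend $g\sqcup\mathrm{id}$ and add one trivial sheet over the disc. The result has boundary $g\sqcup\mathrm{id}\sqcup\mathrm{id}$. Join the two extra sheets by a fold in an added collar. ∎

From now on $n\ge 3$. For $g$ over $S^n$ of parity $p$, the connected sum $f\#g$ satisfies
$$e(f\#g)\equiv e(f)+e(g)\pmod{N(R^p_{\le1})},$$
and $z(f\#g)=z(f)+z(g)$ in the oriented case. If the sum is taken at regular values that both have $k$ sheets, then
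$$e(f\#g)=e(f)+e(g)-N(a^k). \tag{8}$$
If $g$ extends over a ball, then $f\#g$ is cobordant to $f$.

**Proposition 7.** *Let $f$ be an ADE map of parity $p$ over a closed connected $V^n$, $n\ge3$. Suppose that*
$$e\in e(f)+N(R^p_{\le n}),\qquad \varepsilon(e)=\chi(V),$$
*and that $e_X\ge0$ in codimension $n$. If $V$ is orientable, suppose also that $e_X\ge|z(f)_X|$ in codimension $n$. Then $e=e(f')$ for some $f'$ cobordant to $f$. The map $f'$ can be chosen to have a regular value with exactly $p$ preimages.*

*Proof.* **Step 1: isolated points.** For $x\in R^p_{\le n}$, the codimension $n$ part of $N(x)$ is twice that of $x$. So the number of isolated points of each type $X$ is congruent to $e_X$ modulo 2. Connected sum with $\operatorname{Lk}(X)$ adds two such points.

Suppose instead that there are too many. Choose two of them. If $V$ is orientable and $X$ is coorientable, choose them with opposite signs; the inequality makes this possible.

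Identify neighbourhoods of both points with $B_X$, and fix a regular value $b\in\partial B_X$. Join the two copies of $b$ by an arc $\gamma$ outside the balls, transversal to the strata. We can arrange that the orientations of the two charts are opposite when compared along $\gamma$:

- if $V$ is nonorientable, change $\gamma$ if necessary;
- if $X$ is not coorientable, change one chart if necessary;
- in the remaining case this holds because the signs are opposite.

Attach the 1-handle $B_X\times[0,1]$, carrying the pullback of the model. This removes the two points and creates no isolated points. By (5) it changes the Euler vector by $-N(X)$.

The circle $\gamma\cup(\{b\}\times[0,1])$ has orientable, hence trivial, normal bundle. It meets the belt sphere of the 1-handle transversally in one point. Attach a 2-handle along it, using Lemma 6. The two handles cancel, so the trace is $V\times[0,1]$. Since $2<n$, no isolated points appear.

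Repeating these moves makes all the numbers of isolated points correct. Then
$$e-e(f)=N(x),\qquad x\in R^p_{\le n-1}.$$

**Step 2: supplying sheets.** Choose $K\equiv p\pmod 2$ larger than all weights occurring in $x$ and in the types of $f$. Take connected sums with the trivial $p$-sheeted and $K$-sheeted coverings of $S^n$. Now every $k\le K$ of parity $p$ is the number of sheets over some regular value. The element $x$ has changed only by monomials of codimension $\le1$ and weight $\le K$.

We may assume $\varepsilon(x)=0$. For even $n$ this follows from $\varepsilon(e)=\varepsilon(e(f))$. For odd $n$ we may add a multiple of $a^p$ to $x$, since $N(a^p)=0$.

**Step 3: strata of positive dimension.** Let $X$ have parity $p$, weight $\le K$ and codimension $c$, where $1\le c\le n-1$. Let $b\in\partial B_X$ be a regular value with $k$ sheets. We show that each of $\pm N(X-a^k)$ can be added to the Euler vector by a cobordism.

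For the plus sign, apply (8) to $\operatorname{Lk}(X)$.

For the minus sign, let $P$ be a disc $D^{n+1-c}$ with two orientable 1-handles. Then $\chi(P)=-1$, so $B_X\times P$ has Euler vector $-X$. Cancel its two 1-handles by attaching 2-handles along disjoint circles in $\{b\}\times P$. Near these circles the map is a trivial $k$-sheeted covering, and we extend it trivially over the 2-handles. We obtain an ADE map over an $(n+1)$-ball with Euler vector $-X+2a^k$. By (8), connected sum with its boundary adds $-N(X-a^k)$.

These operations preserve the property obtained in Step 2. The elements $X-a^k$ include $A_2a^j-a^j$ and $A_2a^j-a^{j+2}$. They therefore generate all elements of $R^p_{\le n-1}\cap\ker\varepsilon$ involving only weights $\le K$. So we can add $N(x)$. ∎

**Theorem 8.** *Let $f$ be an ADE map of parity $p$ over a closed connected $V^n$, $n\ge3$. An element $e\in R^p_{\le n}$ is the Euler vector of a map cobordant to $f$ if and only if its coefficients in codimension $n$ are nonnegative and*
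$$e=e(f)+N(x),\qquad x\in R^p_{\le n+1},\quad \varepsilon(x)=0,$$
*where, for oriented $V$, the element $x$ must also have the following property. There is an integer combination $\tilde x$ of coorientable types of codimension $n+1$ and parity $p$, congruent modulo 2 to the corresponding part of $x$, such that*
$$|(z(f)+\partial\tilde x)_X|\le e_X\quad\text{for all coorientable }X\text{ of codimension }n.$$

*Proof.* Given a cobordism $F$, take $x=e(F)-e(f)$ and $\tilde x=z(F)$, and use (5) and (7).

Conversely, for each coorientable $Y$ of codimension $n+1$, take the connected sum of $f$ with $|\tilde x_Y|$ copies of $\operatorname{Lk}(Y)$, oriented according to the sign of $\tilde x_Y$. For each other $Y$ of codimension $n+1$, add one copy if $x_Y$ is odd. If $V$ is nonorientable, use the second rule for all $Y$. By (6), Proposition 7 applies to the result. ∎

**Corollary 9.** *Let $n\ge3$. If $r\in R^p_{\le n}$ satisfies $Jr=(-1)^nr$ and $\varepsilon(r)=0$, then $2r$ is a difference of two Euler vectors of ADE maps into $V$. Hence the equations $Je=(-1)^ne$ and $\varepsilon(e)=\chi(V)$ imply every real linear relation satisfied by all Euler vectors of parity $p$.*

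*Proof.* Let $r_2$ be a sum of elements $N(X-a^p)$ with $\operatorname{codim}X=n$, chosen so that $r_1=r+r_2$ has nonnegative coefficients in codimension $n$. Apply Proposition 7 to the trivial $p$-sheeted covering of $V$ and to the vectors $\chi(V)a^p+N(r_i)=\chi(V)a^p+2r_i$. ∎

## 4. The congruence modulo 3

In this section $n=5$. Write $s_\pm=z[E_6^\pm](1)$ for the signed number of $E_6^\pm$ points.

### 4.1. Four maps over $S^5$

The parity of each map below can be changed by adding a trivial sheet. Recall that a simple critical point of corank 2 has type $E$ exactly when the cubic form on its kernel is a cube.

**The link of $D_7$.** Take
$$F=x^2y+y^6+q_0x+q_1y+\dots+q_5y^5.$$
A critical point of corank 2 requires $x=y=q_0=q_1=q_2=0$. Its cubic form $x^2y+q_3y^3$ is never a cube. The type is $D_6$ exactly when $q_3=q_4=0$ and $q_5\ne0$. So the link has one $D_6^+$ point, one $D_6^-$ point and no $E_6$ points.

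**The link of $E_7$.** Take
$$F=x^3+xy^3+q_1x+q_2xy+q_3y+q_4y^2+q_5y^3+q_6y^4 .$$
At a point of corank 2 we have $x=0$, and the cubic form is $X^3+3yXY^2+(q_5+4q_6y)Y^3$. It is a cube only if $y=q_5=0$, and then $q_1=\dots=q_4=0$. So the link has one $E_6^+$ point and one $E_6^-$ point.

The substitution $F(x,y)\mapsto-F(-x,y)$ exchanges these points. It changes the signs of four parameters, so it preserves orientation. By Lemma 5,
$$(s_+,s_-)=\pm(1,1).$$

**A link of $P_8$.** Let $\Phi=x^3+y^3+w^3+\lambda xyw$ with $\lambda\neq-3$, and take
$$F=\Phi+q_1yw+q_2wx+q_3xy+p_1x+p_2y+p_3w .$$
The monomials $1,x,y,w,yw,wx,xy,xyw$ form a basis of the Jacobian algebra of $\Phi$. They therefore form a basis of the global Jacobian algebra of every $F$. So the family with parameters $(\lambda,p,q)$ is simultaneously versal at all critical points.

A non-simple germ with $\mu\le8$ has corank 3. This occurs only when $F$ is a translate of $\Phi$ up to a constant, which forces $(p,q)=0$. By Sard's theorem, the sphere $\{\lambda\}\times S^5$ is transversal to the strata for almost every $\lambda$. Fix such a $\lambda$; the sphere then carries an ADE map.

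Up to a constant, every polynomial with cubic part $\Phi$ has a unique translate in the family. Move a critical point of corank 2 to the origin. The function becomes $\Phi+t\ell^2$, with $\ell$ linear and $t\ne0$. The cubic form on the kernel is a cube exactly when $\ell=0$ is an inflection tangent of the curve $\Phi=0$.

In that case $\Phi=X^3+\ell\,G(X,Y,\ell)$, where $G(0,1,0)\ne0$ because the curve is smooth. Eliminating $\ell$ gives $X^3-G(X,Y,0)^2/4t+\cdots$. This has type $E_6^-$ for $t>0$ and $E_6^+$ for $t<0$. The curve has three real inflection points, so there are three points of each type on $S^5$.

The cyclic permutation of $x,y,w$ preserves the orientation of $S^5$ and permutes each triple transitively. The substitution $F\mapsto-F(-x,-y,-w)$ exchanges the triples. It changes the signs of three parameters, so it reverses orientation. Hence
$$(s_+,s_-)=\pm(3,-3).$$

**The Wu map.** The Wu manifold $L=SU(3)/SO(3)$ has $H^2(L;\mathbb Z)=H^4(L;\mathbb Z)=0$ and $w_2w_3[L]=1$. By obstruction theory, $TL\otimes\mathbb C$ is trivial. By (B) and (C), there is a generic Lagrangian map $L\to\mathbb R^5\subset S^5$ with an odd number of $E_6$ points.

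### 4.2. The congruence

**Proposition 10.** *For every ADE map over a closed oriented 5-manifold, $s_+\equiv s_-\pmod 3$.*

*Proof.* The points of corank 2 form a closed surface $\Sigma\subset L$. It carries the kernel bundle $\mathcal K$ of rank 2, and a nowhere zero cubic form $\Phi$ on $\mathcal K$. Let $S\subset\Sigma$ be the compact set where all three roots of $\Phi$ in $\mathbb P(\mathcal K)$ are real. Its interior is the $D_4^-$ locus.

Near a $D_5$ or $D_6$ point we have $\Phi=X^2Y+qY^3$, where $q$ is a coordinate on $\Sigma$. So $S=\{q\le0\}$, and the simple root varies continuously along $\partial S$.

Near an $E_6^\pm$ point, use the family
$$x^3\pm y^4+q_5xy^2+q_4xy+q_3y^2+q_2y+q_1x.$$
Then $(y,q_5)$ are coordinates on $\Sigma$, and $\Phi=X^3+q_5XY^2\pm4yY^3$. So $S$ is identified with the set of root triples $r_1\le r_2\le r_3$ of sum zero. Its two boundary arcs are $r_1=r_2$ and $r_2=r_3$.

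Thus $S$ is a compact topological surface with boundary. The three roots define a three-sheeted covering $\widetilde S\to S$. Near the boundary its sheets are labelled by ordering the roots in an affine chart.

At a $D_4^-$ point, $f|_\Sigma$ is an immersion whose normal space is $\mathfrak m/(\partial\varphi)$. This space is an extension of $\mathcal K^*$ by the line $S^2\mathcal K^*/\langle\partial \Phi\rangle$. In coordinates where $\Phi=X^3-3XY^2$, the subspace $\langle\partial\Phi\rangle$ consists of the traceless forms. So the positive definite forms orient this line canonically.

The orientation of $V$ therefore identifies the orientation system of $\mathcal K$ with the orientation system $o_S$ of $S$. An orientation of $\mathcal K$ orders the three roots cyclically. Hence $\widetilde S$ is a torsor under $\mathbb Z/3\otimes o_S$, and defines a class in $H^1(S;\mathbb Z/3\otimes o_S)$. This class evaluates to zero on $\partial S$, which bounds the twisted fundamental chain of $S$. In other words, the monodromies along the boundary circles sum to zero in $\mathbb Z/3$.

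Away from the $E_6$ points, the simple root is a section of $\widetilde S$ over $\partial S$. At an $E_6$ point it jumps between $r_3$ and $r_1$, which contributes $\pm1$. This contribution is determined by the local model and the orientation of $V$, and it changes sign with that orientation. Hence
$$\kappa_+s_++\kappa_-s_-\equiv0\pmod 3$$
for universal constants $\kappa_+,\kappa_-\in\{1,-1\}$. The link of $E_7$ shows that $\kappa_-=-\kappa_+$. ∎

### 4.3. Realizing signed counts

**Lemma 11.** *Let $z$ be an integer combination of coorientable types of codimension $n$ and parity $p$. Suppose that $n=4$ and (1) holds, or that $n=5$ and (2), (3) hold. Then $z=z(g)$ for some ADE map $g$ of parity $p$ over $S^n$.*

*Proof.* Under connected sum and reversal of orientation, the vectors $z(g)$ form a group. It contains all boundaries $\partial Y$, since these are realized by links.

Let $n=4$. By (1), $z[A_2A_4]=2ah$ for some $h\in\mathbb Z[a]$. Adding $\partial(hA_2A_5^+)$ reduces $z$ to a polynomial multiple of
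$$A_5^+-A_5^-=\partial(aA_6-A_2A_5^++A_2A_5^-).$$

Let $n=5$. For the Wu map, $s_+-s_-$ is odd, and it is divisible by 3 by Proposition 10. Together with $(1,1)$ and $(3,-3)$, its pair $(s_+,s_-)$ therefore generates the lattice $\{s_+\equiv s_-\bmod3\}$. So we may assume $s_+=s_-=0$.

The polynomials $z[E_6^\pm]$ are even or odd and vanish at $1$, so they are divisible by $a^2-1$. Subtracting multiples of $\partial(A_2E_6^\pm)$ makes them zero. Then (2) gives
$$z[A_6]=(a^2-1)h,\qquad z[A_2A_5^\pm]=\mp ah$$
for some $h\in\mathbb Z[a]$. This says that $z=\partial(hA_2A_6)$. ∎

## 5. The algebra modulo 2

Let $C$ be the polynomial algebra over $\mathbb F_2$ on the types of codimension $\le5$, graded by codimension. For a monomial $X$ of codimension $c$, the leading term of $J(X)$ is $(-1)^cX$. Let $dX$ be the part of $J(X)$ of codimension $c-1$, reduced modulo 2. Then $d$ is a derivation preserving parity.

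Put $u=A_2$ and $b_\pm=A_3^\pm$. From [S, Table 6]:
$$\begin{aligned}
&da=db_\pm=dA_5^\pm=0, && du=1+a^2,\\
&dA_4=u^2+a(b_++b_-), && dD_4^\pm=a(b_++b_-),\\
&dD_5^\pm=a(D_4^++D_4^-), && dA_6=b_+b_-+a(A_5^++A_5^-),\\
&dD_6^\pm=b_+^2+b_-^2+a(D_5^++D_5^-),\quad && dE_6^\pm=b_\pm^2+a(A_5^++A_5^-).
\end{aligned}$$
These formulas give $d^2=0$.

**Lemma 12.** *Fix a parity. Then $H_1(C)=H_3(C)=0$. After multiplication by suitable powers of $a$, the following elements are bases:*
$$H_0:\ 1;\qquad H_2:\ b_+;\qquad H_4:\ b_+^2,\ A_5^+;$$
$$H_5:\ \ \xi_0=D_6^++D_6^-,\qquad \xi_\pm=E_6^\pm+A_6+a^{-1}b_\pm D_4^+ .$$

*Proof.* Since $1+a^2=du$, the element $a$ acts invertibly on homology. So we may invert it. The algebra $C[a^{-1}]$ is then polynomial over $\mathbb F_2[a^{\pm1}]$ on the following generators:

- $u$ and $v=A_4+D_4^+$, where $dv=u^2$;
- the four pairs $x,dx$ with $x=D_4^+,D_5^+,D_6^+,A_6$;
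- the cycles $b_+,A_5^+,\xi_0,\xi_+,\xi_-$.

The four elements $dx$ replace $b_-,D_4^-,D_5^-,A_5^-$ respectively.

Put $\Lambda=\mathbb F_2[a]/(1+a^2)$. The homology of $\mathbb F_2[a^{\pm1},u]$ is $\Lambda[u^2]$. Multiplication by $u^2$ is injective on it, so after adjoining $v$ the homology is $\Lambda[v^2]$. Each factor $\mathbb F_2[x,dx]$ has homology $\mathbb F_2[x^2]$. The classes $v^2$ and $x^2$ all have degree at least 6. The Künneth formula finishes the proof. ∎

We next give functionals, with values modulo 2, that detect these classes.

**Degree 5.** The totals $\langle D_6^+\rangle,\langle E_6^+\rangle,\langle E_6^-\rangle$ vanish on $dC_6$, because these types occur there only with a factor $1+a^2$. They form the basis dual to $\xi_0,\xi_+,\xi_-$.

**Degrees 4, 2, 0.** Put
$$\phi_1=\langle A_5^+\rangle+\langle A_5^-\rangle,\qquad \phi_2=\langle A_5^+\rangle+\langle A_3^2\rangle.$$
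We claim that for $n=4$,
$$\phi_1,\ \phi_2,\ \psi,\ \varepsilon\ \text{ are even on }N(R^p_{\le5}). \tag{9}$$

For $\varepsilon$ this follows from $\varepsilon J=\varepsilon$.

For $\phi_1,\phi_2$ we must check vanishing on $dC_5$. At $a=1$ we have $du=0$, so monomials divisible by $u$ contribute nothing. The other monomials are $A_6$, $D_6^\pm$, $E_6^\pm$ and the products of $A_4$ or $D_4^\pm$ with $b_+$ or $b_-$. For these the claim is read off from the formulas for $d$.

For $\psi$, note that $\psi$ and $\psi J$ both satisfy $\theta(xy)=\theta(x)\varepsilon(y)+\varepsilon(x)\theta(y)$. It therefore suffices to compare them on generators. The table of $J$ gives:

| $X$ | $A_1,A_2$ | $A_3^\pm$ | $A_4$ | $D_4^+$ | $D_4^-$ | $A_5^\pm$ | $D_5^\pm$ | $A_6$ | $D_6^\pm$ | $E_6^\pm$ |
|---|---|---|---|---|---|---|---|---|---|---|
| $\psi(JX)$ | 0 | 1 | 2 | 2 | 6 | 2 | 6 | 2 | 6 | 4 |

So $\psi J\equiv\psi\pmod2$, which proves (9).

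By Lemma 12, the pair $(\phi_1,\phi_2)$ detects $H_4$, the functional $\psi$ detects $H_2$, and $\varepsilon$ detects $H_0$.

**Lemma 13.** *Let $n\in\{3,4,5\}$, and let $r\in R^p_{\le n}$ satisfy $Jr=(-1)^nr$. For $n=4$ assume that $\phi_1,\phi_2,\psi,\varepsilon$ are even on $r$. For $n=5$ assume that the totals $\langle D_6^+\rangle,\langle E_6^\pm\rangle$ of $r$ are even. Then $r\in N(R^p_{\le n+1})$. If all coefficients of $r$ in codimension $n$ are even, then $r\in N(R^p_{\le n})$.*

*Proof.* Let $r_q\neq0$ be the part of $r$ of highest codimension. The equation $Jr=(-1)^nr$ gives $q\equiv n\pmod 2$ in codimension $q$, and $dr_q=0$ in codimension $q-1$.

By Lemma 12 and the hypotheses, $r_q\equiv dx\pmod2$ for some $x$ of codimension $q+1$. If $r_q$ is even, take $x=0$. The element $N(x)$ has no term of codimension $q+1$, and its part of codimension $q$ is congruent to $dx$. So the part of $r-N(x)$ of codimension $q$ has the form $2y$. Then $r-N(x+y)$ involves only codimensions less than $q$.

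The hypotheses persist, by (9) when $n=4$. Induction on $q$ completes the proof. ∎

## 6. Proofs of the main results

### Proof of Theorem 1

**Necessity.** Condition 1 is clear, and condition 2 follows from Lemma 4. Condition 4 holds with $z=z(f)$, by (7), Lemma 5 and Proposition 10.

For condition 3, put $f$ on one end of $V\times[0,1]$ and the trivial $p$-sheeted covering on the other. The manifold $V\times[0,1]$ is built from a collar of its whole boundary by attaching handles of indices $1,\dots,5$. By Lemma 6 the map extends over all of them. Hence
$$e(f)+\chi(V)a^p\in N(R^p_{\le5}),$$
and (9) applies.

**Sufficiency.** Start with the trivial $p$-sheeted covering $f$ of $V$.

For $n=5$, the link of $D_7$, the link of $E_7$ and the Wu map have totals $(\langle D_6^+\rangle,\langle E_6^+\rangle,\langle E_6^-\rangle)$ congruent modulo 2 to
$$(1,0,0),\qquad(*,1,1),\qquad(*,1,0)\text{ or }(*,0,1).$$
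These vectors span $\mathbb F_2^3$. Take connected sums with some of these maps so that the three totals of $e-e(f)$ become even.

In each dimension, Lemma 13 now gives $e-e(f)=N(x)$ with $x\in R^p_{\le n+1}$. Add $\operatorname{Lk}(Y)$ for every $Y$ of codimension $n+1$ with $x_Y$ odd. By (6) we obtain
$$e-e(f)\in N(R^p_{\le n}). \tag{10}$$
If $V$ is nonorientable, Proposition 7 finishes the proof.

Let $V$ be oriented. Let $z$ be a signing as in condition 4, or any signing if $n=3$. By (10), $z-z(f)=2z'$ for an integer vector $z'$. We change $z(f)$ to $z$ while preserving (10).

- For $n=4,5$, the vector $z'$ satisfies the hypotheses of Lemma 11. So $z'=z(g)$ for some $g$ over $S^n$. Replace $f$ by $f\#g\#g$. This preserves (10), because $2e(g)=N(e(g))$.
- For $n=3$, we have $2a^kA_4=\partial(a^{k+1}A_5^+-2a^kA_2A_4)$. The corresponding connected sum of links has an even number of isolated points of every type, since $dA_5^+=0$. By Lemma 13 its Euler vector lies in $N(R^p_{\le3})$. Add suitably oriented copies of these maps.

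Now $|z(f)_X|=|z_X|\le e_X$, and Proposition 7 realizes $e$.

Finally, maps of closed manifolds into $\mathbb R^n$ are the same as maps into $S^n$ with an empty fibre at infinity. The point at infinity adds $1$ to the Euler vector. For $p=0$, Proposition 7 supplies an empty fibre. ∎

For the corollaries we note one consequence of this argument. *Every cycle in $C_5$ of parity $p$ is the reduction modulo 2 of the codimension 5 part of the Euler vector of some map over $S^5$.* Indeed, boundaries are realized by links, and the three maps above span $H_5$. By connected sum with a trivial covering, the same holds over any closed connected $V$, and over $\mathbb R^5$ when $p=0$.

### Proof of Corollary 2

The two parity conditions are Vassiliev's. In the orientable case put $s_0=z[A_6](1)$. By (2) and (3),
$$s_0+s_++s_-=0,\qquad s_0\equiv s_+\equiv s_-\pmod 3.$$
If one of the three unsigned numbers is $0$, then all three signed numbers are divisible by 3. So none of the unsigned numbers is $1$.

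Conversely, suppose the conditions hold. Choose $(s_0,s_+,s_-)$ as follows.

- If all three prescribed numbers are even, take $(0,0,0)$.
- If two are odd and the even one is positive, take the matching permutation of $(-2,1,1)$.
- If two are odd and the even one is zero, both odd numbers are at least 3. Take the matching permutation of $(0,3,-3)$.

Realize the cycle $a^2(\langle D_6^+\rangle\xi_0+\langle E_6^+\rangle\xi_++\langle E_6^-\rangle\xi_-)$ by a map $g$. Choose $y$ of codimension 5 so that the codimension 5 part of $e=e(g)+N(y)$ consists of the prescribed multiples of $a^2A_6$, $a^2E_6^\pm$, $a^2D_6^\pm$, together with the monomials $ab_\pm D_4^+$ with coefficients 0 or 1. Theorem 1 applies to $e$, with the signing
$$z=a^2(s_0A_6+s_+E_6^++s_-E_6^-).$$
For nonorientable $V$ no signing is needed. ∎

### Proof of Corollary 3

The codimension 5 part $e_5$ of an Euler vector satisfies $de_5=0$, as in Lemma 13. Put $T=e[A_6]+e[E_6^+]+e[E_6^-]\in\mathbb F_2[a]$. In $de_5$, take the coefficient of $A_5^\pm$, and the sum of the coefficients of $b_+^2$, $b_+b_-$, $b_-^2$. This gives
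$$aT=(1+a^2)\,e[A_2A_5^\pm],\qquad T=(1+a^2)\,e[A_2A_3^2].$$
Cancelling $1+a^2$ gives $e[A_2A_5^\pm]=a\,e[A_2A_3^2]$. Setting $a=1$ proves (4).

Let $\bar C=C/(a+1)$. Written out, the cycle condition in $\bar C_5$ is Sedykh's list of eight congruences [S, Theorem 3]:
$$\langle D_6^+\rangle\equiv\langle D_6^-\rangle,\qquad \langle A_6\rangle\equiv\langle E_6^+\rangle+\langle E_6^-\rangle,\qquad \langle A_2D_5^+\rangle\equiv\langle A_2D_5^-\rangle,\qquad \langle A_2^2A_4\rangle\equiv0,$$
$$\langle A_3^\pm A_4\rangle\equiv\langle A_2^2D_4^+\rangle+\langle A_2^2D_4^-\rangle,\qquad
\langle A_3^\pm D_4^+\rangle+\langle A_3^\pm D_4^-\rangle\equiv\langle E_6^\pm\rangle+\langle A_3^\pm A_4\rangle .$$

In $\bar C$ we have $du=0$. The decomposition in the proof of Lemma 12 then shows that $H_5(\bar C)$ has basis $\xi_0,\ \xi_\pm,\ ub_+^2,\ uA_5^+$.

The realizable parity vectors are the images in $\bar C_5$ of the cycles of $C_5$. They include all boundaries and the three classes $\xi$. They therefore form a subspace of codimension at most two in the space of cycles of $\bar C_5$. The two congruences (4) hold on this subspace and are independent on the span of $ub_+^2$ and $uA_5^+$. So they cut it out exactly. ∎

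**Remark.** The abstract of [S] also states that $D_4^+A_2^2+D_4^-A_2^2+\frac12A_4A_3$ is always even. This does not follow from [S, Theorem 3], and it fails for Lagrangian maps as defined here. The map $\operatorname{Lk}(A_3^+A_4)$ over $S^5$ has exactly two isolated points, both of type $A_3^+A_4$, so that number equals $1$. The congruences of [S, Theorem 3] are not affected.
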